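\documentclass[reqno,centertags,a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\epsilon}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[A Short Proof of Global Well-posedness]{A Short Proof of Global Well-posedness for a Higher-order Hamiltonian Water Wave Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Water wave models, fifth-order KdV--BBM equation, global well-posedness, modified energy}
\subjclass[2010]{35A01, 35Q53}

\begin{abstract}
The Hamiltonian, fifth-order KdV--BBM equation of Bona, Carvajal, Panthee and Scialom is known to be globally well-posed in $H^s(\R)$ for $s\geq1$. The existing proofs below $H^2$ split the initial data into two parts and solve a separate Cauchy problem for each. A direct proof is given here. The equation is multiplied by $(1-\e\partial_x^2)^{-1}\eta$, where $\eta$ is the solution, and integrated by parts. The outcome is an exact identity which, for $\e$ small, bounds the $H^1$--norm on any prescribed time interval. One argument covers all $s\geq 1$.
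\end{abstract}

\maketitle

\section{Introduction}

Long waves of small amplitude traveling in one direction over a flat bottom are described to first order by the KdV equation, or by the BBM equation \cite{BBM}. With a view to longer time scales, Bona, Carvajal, Panthee and Scialom \cite{BCPS} carried the approximation one order further. They arrived at the model
\begin{equation}\label{model}
\begin{split}
\eta_t+\eta_x&-\gamma_1\eta_{xxt}+\gamma_2\eta_{xxx}+\delta_1\eta_{xxxxt}+\delta_2\eta_{xxxxx}\\
&+\frac34(\eta^2)_x+\gamma(\eta^2)_{xxx}-\frac7{48}(\eta_x^2)_x-\frac18(\eta^3)_x=0
\end{split}
\end{equation}
for the elevation $\eta(x,t)$ of the free surface. For $\gamma_1,\delta_1>0$, they showed the Cauchy problem to be locally well-posed in $H^s(\R)$, $s\geq1$. When $\gamma=\frac7{48}$, the equation is Hamiltonian and conserves
\begin{equation}\label{energy}
E(\eta)=\frac12\int_\R\big(\eta^2+\gamma_1\eta_x^2+\delta_1\eta_{xx}^2\big)\,dx .
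\end{equation}
Their main theorem is that the problem is then globally well-posed for $s\geq\frac32$.

The difficulty is that $E$ may be infinite when $s<2$. Accordingly, the proof in \cite{BCPS} has two parts. For $s\geq2$, it combines the conservation of $E$, an induction on higher-order energy estimates and nonlinear interpolation. For $\frac32\leq s<2$, it follows Bona and Tzvetkov \cite{BT} in splitting the data into a small, rough piece and a smooth piece. The smooth piece evolves under an equation with variable coefficients, which needs its own local theory and its own energy estimate.

Carvajal and Panthee \cite{CP} extended the result to $s\geq1$, and showed that the flow map is discontinuous when $s<1$. Their proof takes the $H^2$--theory as given and uses Bourgain's high-low iteration \cite{B}. The data are cut at a frequency $N$, a difference equation is solved for the high frequencies, and the solution is decomposed afresh after each of some $TN^{2(2-s)}$ short time steps, the energy increments being added up along the way. The later works \cite{CP2}, \cite{CPP} and \cite{Z} also proceed by splitting the data.

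The purpose of this note is to replace both parts of the proof by one calculation. Conservation of $E$ comes from multiplying \eqref{model} by $\eta$. We multiply instead by the solution $u$ of
\[
u-\e u_{xx}=\eta .
\]
This produces a functional $E_\e$ that is equivalent to the square of the $H^1$--norm and satisfies
\[
\Big|\frac{d}{dt}E_\e\Big|\leq K\e\,(1+E_\e)^2
\]
with $K$ independent of $\e$. Thus $1+E_\e$ needs a time at least $1/\big(2K\e(1+E_\e(\eta_0))\big)$ to double. For every initial datum $\eta_0\in H^1$, that time tends to infinity as $\e\to0$. There is no splitting, auxiliary Cauchy problem, summation over time steps or interpolation. The calculation is legitimate for $H^1$--solutions as they stand, so neither the $H^2$--theory nor an approximation by smooth solutions is called upon.

The origins of the ingredients are as follows. Since $E_\e(\eta)=E(I\eta)$ with $I=(1-\e\partial_x^2)^{-1/2}$, it is an almost conserved energy in the sense of the $I$--method of Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT}. Differential inequalities for such energies have been used for third-order BBM-type equations by Wang \cite{W} and Forlano \cite{F}. The local theory below is a condensed form of that in \cite{BCPS}, resting on a variant of the bilinear estimate of \cite{BT}. That the nonlinearity gains a derivative was exploited in \cite{BCPS} and \cite{CP}, and recovering regularity from such a gain is a device going back to \cite{BBM}. What appears to be new is the use of the resolvent as multiplier in \eqref{model}. It makes $\eta$ a differential expression in $u$, so that the commutator estimates of the $I$--method give way to the elementary identity \eqref{identity}.

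The plan is the following. Section \ref{sec2} fixes the notation and states the theorems, and Section \ref{sec3} contains their complete proofs. Section \ref{sec4} is a supplement, in which the same identity is used to bound the growth of solutions. Section \ref{sec5} has some closing comments.

\section{The Model and the Main Results}\label{sec2}

In this section, the equation is put in a compact form and the results are stated.

\subsection{Model Equation}

Set
\[
M=1-\gamma_1\partial_x^2+\delta_1\partial_x^4,\qquad P=1+\gamma_2\partial_x^2+\delta_2\partial_x^4,
\]
and
\begin{equation}\label{G}
G(\eta)=f(\eta)+\gamma(\eta^2)_{xx}-\frac7{48}\eta_x^2,\qquad\text{where}\quad f(\eta)=\frac34\eta^2-\frac18\eta^3 .
\end{equation}
Then \eqref{model} reads $M\eta_t+P\eta_x+G(\eta)_x=0$. It is assumed throughout that $\gamma_1,\delta_1>0$, while $\gamma_2$ and $\delta_2$ are arbitrary real numbers. The symbol
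\[
\varphi(\xi)=1+\gamma_1\xi^2+\delta_1\xi^4
\]
of $M$ then lies between two positive multiples of $(1+\xi^2)^2$. Hence $M$ may be inverted, and the Cauchy problem becomes
\begin{equation}\label{ivp}
\eta_t=-M^{-1}P\eta_x+F(\eta),\qquad \eta(\cdot,0)=\eta_0,
\end{equation}
with $F(\eta)=-M^{-1}\partial_xG(\eta)$.

\subsection{Mathematical Theory}

Solutions are real-valued, and integrals without limits are taken over $\R$. The unitary Fourier transform of $g$ is $\widehat g$. We write $\langle\xi\rangle=(1+\xi^2)^{1/2}$, and $H^s=H^s(\R)$ carries the norm $\|\langle\xi\rangle^s\widehat g\|_{L^2}$. The relation $A\lesssim B$ means that $A\leq CB$, where $C$ depends at most on $s$ and the coefficients of the equation. In particular, $C$ never depends on $\e$. When $A\lesssim B\lesssim A$, we write $A\sim B$.

By a solution in $C([0,T];H^s)$ is meant an element of that space satisfying the equation in the sense of distributions. The first result is the local theorem of \cite{BCPS}, which is proved again so that the account is self-contained.

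\begin{theorem}\label{local}
Let $\gamma_1,\delta_1>0$ and $s\geq1$. To each $\eta_0\in H^s$ there correspond a time $T=T(\|\eta_0\|_{H^s})>0$ and a unique solution $\eta\in C([0,T];H^s)$ of \eqref{model} with initial value $\eta_0$. The map $\eta_0\mapsto\eta$ is locally Lipschitz from $H^s$ to $C([0,T];H^s)$.
\end{theorem}

The second contains the main theorem of \cite{BCPS}, where $s\geq\frac32$, and its extension to $s\geq1$ in \cite{CP}.

\begin{theorem}\label{global}
Let $\gamma_1,\delta_1>0$, $\gamma=\frac7{48}$ and $s\geq1$. Then the conclusions of Theorem \ref{local} hold for every $T>0$. That is, \eqref{model} is globally well-posed in $H^s$.
\end{theorem}

The only nontrivial facts about Sobolev spaces taken for granted are that $H^1$ is embedded in $L^\infty$ and that $\|gh\|_{H^s}\lesssim\|g\|_{H^s}\|h\|_{H^s}$ for $s\geq1$.

\section{Well-posedness in $H^s$, $s\geq1$}\label{sec3}

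Two lemmas are needed. The first says that $F$ gains a derivative, and the second is the energy identity.

\subsection{Local well-posedness}

\begin{lemma}\label{smoothing}
Let $s\geq1$. If $\|g\|_{H^s},\|h\|_{H^s}\leq R$, then
\[
\|F(g)-F(h)\|_{H^{s+1}}\leq L(R)\,\|g-h\|_{H^s},\qquad L(R)=C_s(R+R^2).
\]
\end{lemma}

\begin{proof}
Since $M^{-1}\partial_x$ is bounded from $H^{s-2}$ to $H^{s+1}$, it suffices to estimate $G(g)-G(h)$ in $H^{s-2}$. The first two terms in \eqref{G} obey the required bound because $H^s$ is an algebra. For the third, the inequality $\langle\xi\rangle\leq\sqrt2\,\langle\xi-\zeta\rangle\langle\zeta\rangle$ and the Cauchy--Schwarz inequality give
\[
\langle\xi\rangle^{s-1}|\widehat{vw}(\xi)|\lesssim\int\langle\xi-\zeta\rangle^{s-1}|\widehat v(\xi-\zeta)|\,\langle\zeta\rangle^{s-1}|\widehat w(\zeta)|\,d\zeta\leq\|v\|_{H^{s-1}}\|w\|_{H^{s-1}}.
\]
As $\langle\xi\rangle^{-1}\in L^2$, it follows that $\|vw\|_{H^{s-2}}\lesssim\|v\|_{H^{s-1}}\|w\|_{H^{s-1}}$. Now take $v=(g+h)_x$ and $w=(g-h)_x$.
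\end{proof}

Let $S(t)$ be the Fourier multiplier with symbol $e^{-it\phi(\xi)}$, where $\phi(\xi)=\xi(1-\gamma_2\xi^2+\delta_2\xi^4)/\varphi(\xi)$. Since $\phi$ is real and odd, $S(t)$ preserves real-valued functions and is a strongly continuous unitary group on every $H^s$. It solves the linear part of \eqref{ivp}. If $\eta\in C([0,T];H^s)$, then $F(\eta)$ lies in the same space by Lemma \ref{smoothing}, so \eqref{ivp} is equivalent to
\begin{equation}\label{duhamel}
\eta(t)=S(t)\eta_0+\int_0^tS(t-t')F(\eta(t'))\,dt'.
\end{equation}

\begin{proof}[Proof of Theorem \ref{local}]
Let $R>2\|\eta_0\|_{H^s}$ and $T=1/(2L(R))$. By Lemma \ref{smoothing} and the fact that $F(0)=0$, the right-hand side of \eqref{duhamel} maps the closed ball of radius $R$ about $0$ in $C([0,T];H^s)$ into itself, with Lipschitz constant $\frac12$. Its fixed point is a solution.

If $\eta$ and $\tilde\eta$ are any two solutions, both bounded in $H^s$ by some number $R$ on an interval $[0,t]$, then \eqref{duhamel} and Gronwall's lemma give
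\begin{equation}\label{lipschitz}
\|\eta(t)-\tilde\eta(t)\|_{H^s}\leq e^{L(R)t}\,\|\eta(0)-\tilde\eta(0)\|_{H^s}.
\end{equation}
Uniqueness and Lipschitz dependence follow.
\end{proof}

\subsection{Global well-posedness}

For $\eta\in H^1$ and $0<\e\leq1$, let $u=(1-\e\partial_x^2)^{-1}\eta$, so that
\begin{equation}\label{u}
u\in H^3\qquad\text{and}\qquad\eta=u-\e u_{xx}.
\end{equation}
Define
\begin{equation}\label{Ee}
E_\e(\eta)=\frac12\int\frac{\varphi(\xi)}{1+\e\xi^2}\,|\widehat\eta|^2\,d\xi=\frac12\int\varphi(\xi)(1+\e\xi^2)\,|\widehat u|^2\,d\xi .
\end{equation}
Because $\varphi\sim\langle\xi\rangle^4$, this is a bounded quadratic form on $H^1$ for each $\e$, and its two expressions show that
\begin{equation}\label{control}
\|\eta\|_{H^1}^2+\|u\|_{H^2}^2+\e\|u_{xxx}\|_{L^2}^2\lesssim E_\e(\eta).
\end{equation}
Moreover, $\e\varphi(\xi)/(1+\e\xi^2)\leq\varphi(\xi)/(1+\xi^2)\lesssim\langle\xi\rangle^2$, and the left-hand side tends to zero with $\e$ for each $\xi$. By dominated convergence,
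\begin{equation}\label{small}
\lim_{\e\to0}\,\e E_\e(\eta)=0\qquad\text{for every }\eta\in H^1 .
\end{equation}

\begin{lemma}\label{key}
Let $\gamma=\frac7{48}$, $0<\e\leq1$, and let $\eta\in C([0,T];H^1)$ solve \eqref{model}. Then $E_\e=E_\e(\eta(t))$ is continuously differentiable in $t$, and
\begin{equation}\label{identity}
\frac{d}{dt}E_\e=-\e\int f'(\eta)\,\eta_xu_{xx}\,dx-\gamma\e\int u_x\big(3u_{xx}^2+\e u_{xxx}^2\big)\,dx .
\end{equation}
Consequently, there is a constant $K$, depending only on $\gamma_1$ and $\delta_1$, such that
\begin{equation}\label{ode}
\Big|\frac{d}{dt}E_\e\Big|\leq K\e\,(1+E_\e)^2 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{duhamel}, $S(-t)\eta(t)$ is a $C^1$--curve in $H^1$ with derivative $S(-t)F(\eta(t))$. Since $E_\e(\eta(t))=E_\e(S(-t)\eta(t))$, this function is of class $C^1$ and
\[
\frac{d}{dt}E_\e=\int\varphi\,\widehat{F(\eta)}\,\overline{\widehat u}\,d\xi=\int\widehat{G(\eta)}\,\overline{\widehat{u_x}}\,d\xi .
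\]
The last integral is the pairing of $G(\eta)\in H^{-1}$ with $u_x\in H^2$. As $\gamma=\frac7{48}$, we obtain
\begin{equation}\label{three}
\frac{d}{dt}E_\e=\int f(\eta)u_x\,dx+\gamma\int\eta^2u_{xxx}\,dx-\gamma\int\eta_x^2u_x\,dx .
\end{equation}

Each term is now evaluated by means of \eqref{u}. The integrations by parts are valid because $\eta$, $u$, $u_x$ and $u_{xx}$ all belong to the algebra $H^1$. Since $u_x=\eta_x+\e u_{xxx}$ and $f(\eta)\eta_x$ is an exact derivative,
\[
\int f(\eta)u_x\,dx=\e\int f(\eta)u_{xxx}\,dx=-\e\int f'(\eta)\,\eta_xu_{xx}\,dx .
\]
Next, $u_{xx}^2u_{xxx}$ being also an exact derivative,
\begin{align*}
\int\eta^2u_{xxx}\,dx&=\int\big(u^2-2\e uu_{xx}+\e^2u_{xx}^2\big)u_{xxx}\,dx\\
&=\int\big(u_x^3+\e u_xu_{xx}^2\big)\,dx,
\intertext{while}
\int\eta_x^2u_x\,dx&=\int\big(u_x^2-2\e u_xu_{xxx}+\e^2u_{xxx}^2\big)u_x\,dx\\
&=\int\big(u_x^3+4\e u_xu_{xx}^2+\e^2u_xu_{xxx}^2\big)\,dx .
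\end{align*}
On substitution in \eqref{three}, the terms $u_x^3$ cancel and \eqref{identity} results.

By \eqref{control} and the embedding $H^1\subset L^\infty$, the two integrals in \eqref{identity} are bounded in absolute value by
\[
\|f'(\eta)\|_{L^\infty}\|\eta_x\|_{L^2}\|u_{xx}\|_{L^2}\lesssim E_\e^{3/2}+E_\e^2
\]
and
\begin{equation}\label{second}
\|u_x\|_{L^\infty}\big(3\|u_{xx}\|_{L^2}^2+\e\|u_{xxx}\|_{L^2}^2\big)\lesssim E_\e^{3/2},
\end{equation}
respectively. This gives \eqref{ode}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
Let $\eta\in C([0,T^*);H^s)$ be the maximal solution with initial value $\eta_0$, and suppose that $T^*<\infty$. By \eqref{small}, we may fix $\e\in(0,1]$ so small that $X(t)=1+E_\e(\eta(t))$ satisfies $2K\e T^*X(0)\leq1$. According to \eqref{ode}, $|(1/X)'|\leq K\e$, whence
\[
\frac1{X(t)}\geq\frac1{X(0)}-K\e T^*\geq\frac1{2X(0)},\qquad 0\leq t<T^*.
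\]
So $X(t)\leq2X(0)$, and \eqref{control} shows that $\eta$ is bounded in $H^1$ on $[0,T^*)$.

If $\eta$ is bounded in $H^r$ on $[0,T^*)$ for some $r\in[1,s]$, then $F(\eta)$ is bounded in $H^{r+1}$ by Lemma \ref{smoothing}, and so $\eta$ is bounded in $H^{\min(r+1,s)}$ by \eqref{duhamel}. After finitely many such steps, $\eta$ is seen to be bounded in $H^s$. The local existence time is uniform on bounded sets, so Theorem \ref{local}, applied at a time close to $T^*$, continues $\eta$ beyond $T^*$. This contradiction shows that $T^*=\infty$.

Finally, given $T>0$, put $R=1+\sup_{0\leq t\leq T}\|\eta(t)\|_{H^s}$. By \eqref{lipschitz} and continuity in time, every solution that starts at distance less than $e^{-L(R)T}$ from $\eta_0$ remains at distance less than $1$ from $\eta$ on $[0,T]$. Hence \eqref{lipschitz} applies on all of $[0,T]$ to any two such solutions, which is the asserted Lipschitz dependence.
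\end{proof}

\begin{remark}
The conservation of \eqref{energy} was not used, and is in fact a corollary. If $\eta\in C([0,T];H^2)$, then $E_\e(\eta(t))$ increases to $E(\eta(t))$ as $\e\downarrow0$, while \eqref{ode} shows that $E_\e(\eta(t))-E_\e(\eta_0)=O(\e)$.
\end{remark}

\section{Growth of Solutions}\label{sec4}

The proofs of the theorems are complete. With a little more work, the identity \eqref{identity} also yields a rate of growth that depends on the data only through their norm.

\begin{proposition}\label{growth}
In Theorem \ref{global}, let $1\leq s<2$. Then
\[
\|\eta(t)\|_{H^s}\leq C(1+t)^{(2-s)/s}\qquad\text{for all }t\geq0,
\]
where $C$ depends only on $s$, $\gamma_1$, $\delta_1$ and $\|\eta_0\|_{H^s}$.
\end{proposition}

For comparison, the estimate $\|\eta(t)-S(t)\eta_0\|_{H^2}\leq C(1+t)^{2-s}$ is stated in \cite{CP}. That estimate concerns a stronger norm and is not reproved here. For the $H^s$--norm of the solution it gives the exponent $2-s$, which Proposition \ref{growth} matches at $s=1$ and lowers for $1<s<2$.

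\begin{proof}
For $0<\e\leq\frac12$, let $Y=2E_\e-E_{2\e}$, evaluated along the solution. Since $E_\e$ decreases as $\e$ increases, $E_{2\e}\leq E_\e\leq Y\leq2E_\e$. Apply \eqref{identity} and \eqref{second} with $\e$ and with $2\e$ to find
\[
Y'=-2\e\int f'(\eta)\,\eta_xz_{xx}\,dx+O(\e Y^{3/2}),
\]
where $z=u-(1-2\e\partial_x^2)^{-1}\eta$. As $\widehat z=\e\xi^2(1+2\e\xi^2)^{-1}\widehat u$, we have $\|z_x\|_{L^2}\leq\e^{1/2}\|u_{xx}\|_{L^2}$ and $\|z_{xx}\|_{L^2}\leq\|u_{xx}\|_{L^2}$. By \eqref{u}, the integral above equals
\[
-\int\big(f''(\eta)\eta_xu_x+f'(\eta)u_{xx}\big)z_x\,dx-\e\int f'(\eta)\,u_{xxx}z_{xx}\,dx,
\]
which is $O\big(\e^{1/2}(Y^{3/2}+Y^2)\big)$ on account of \eqref{control}. Therefore
\[
|Y'|\lesssim\big(\e Y^{1/2}+\e^{3/2}Y\big)Y .
\]

Because $1+\e\xi^2\geq(1+\e\xi^2)^{2-s}\geq\e^{2-s}\langle\xi\rangle^{4-2s}$, we have $Y(0)\leq A\e^{s-2}$ with $A\sim1+\|\eta_0\|_{H^s}^2$. So long as $Y\leq2A\e^{s-2}$, the last display and the inequality $s-\frac12\geq\frac s2$ give $|Y'|\leq B\e^{s/2}Y$ for some $B=B(A)\geq1$. By Gronwall's lemma and continuity, $Y(t)\leq2Y(0)$ whenever $B\e^{s/2}t\leq\frac12$.

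Fix $t$ and put $\e_*=(2B(1+t))^{-2/s}\leq\frac12$. It has been shown that $E_\e(\eta(t))\leq4E_\e(\eta_0)$ for $\e\leq\e_*$. For $\e\geq\e_*$, monotonicity gives
\[
E_\e(\eta(t))\leq E_{\e_*}(\eta(t))\leq2A\e_*^{s-2}.
\]
If $s=1$, this and \eqref{control} finish the proof. If $1<s<2$, the substitution $y=\e\xi^2$ shows that $\int_0^{1/2}\e^{1-s}(1+\e\xi^2)^{-1}d\e\sim\langle\xi\rangle^{2s-4}$. Hence
\[
\|\eta(t)\|_{H^s}^2\sim\int_0^{1/2}\e^{1-s}E_\e(\eta(t))\,d\e\lesssim\|\eta_0\|_{H^s}^2+A\e_*^{s-2},
\]
which is the claim.
\end{proof}

\section{Concluding Remarks}\label{sec5}

Global well-posedness of \eqref{model} for all $s\geq1$ has been obtained from one product estimate and one identity. The condition $\gamma=\frac7{48}$ entered at a single point, namely the cancellation of $\int u_x^3\,dx$, the only term in \eqref{three} that carries no factor of $\e$.

Of the symbol $\varphi$, only the property $\varphi\sim\langle\xi\rangle^4$ was used. The results therefore persist whenever $\delta_1>0$ and $\gamma_1>-2\sqrt{\delta_1}$. No dispersive property of $S(t)$ was used either. With sums in place of integrals over $\xi$, the same proofs apply to the periodic problem studied in \cite{CPP}.

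\end{document}
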